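# The Unit Step Pair Correlation on the Line and Its Terminal Density

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that no stationary point process on the line has the unit step as its pair correlation function at the terminal density $1/2$, or at any density $\rho\ge 0.498$. This holds although the structure factor and Yamada conditions are satisfied up to $1/2$. In the other direction we construct such a process at every density $\rho\le 2/5$, beyond the limit $1/e$ of the renewal construction.

## 1. Introduction

This paper is concerned with the simplest case of the realisability problem for point processes in the continuum. One prescribes a density $\rho$ and the pair correlation function

$$
g(r)=\begin{cases}0,& |r|\le 1,\\ 1,& |r|>1,\end{cases}\tag{1.1}
$$

and asks for a stationary point process on $\mathbb R$ with these data. Its points are the centres of non-overlapping rods of length one, with no other pair correlation. Let $\rho_*$ be the supremum of the densities at which such a process exists.

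Two necessary conditions are classical. The structure factor must be nonnegative,

$$
S(k)=1-2\rho\,\frac{\sin k}{k}\ \ge 0 ,\tag{1.2}
$$

and the number $N_L$ of points in an interval of length $L$ must satisfy Yamada's inequality [9],

$$
\operatorname{Var}N_L\ \ge\ \theta(1-\theta),\qquad \theta=\rho L-\lfloor\rho L\rfloor .\tag{1.3}
$$

Together they allow exactly the densities $\rho\le 1/2$. The value $1/2$ is called the terminal density. In dimension $d$ it corresponds to the packing fraction $2^{-d}$.

The question whether the step function survives up to the terminal density goes back to Stillinger, Torquato, Eroles and Truskett [6]. Crawford, Torquato and Stillinger [2] gave numerical evidence that it does for $d=1,2$. Results of this kind are part of the background of the Torquato–Stillinger conjecture on realisability in high dimensions [7]. The more precise simulations of Wang, Stillinger and Torquato [8] reached the terminal density for $d=2,3$, and the density $0.49$ for $d=1$.

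On the rigorous side, Costin and Lebowitz [1] realised (1.1) by a renewal process for $\rho\le 1/e$, and a renewal process cannot go further. Kuna, Lebowitz and Speer [4] developed the general theory and studied the analogue of (1.1) on the lattice $\mathbb Z$, for which sharper bounds are available. On the line the best proved bounds were, to our knowledge, $1/e\le\rho_*\le 1/2$.

We prove that neither of them is sharp:

$$
0.4\ \le\ \rho_*\ \le\ 0.498 .\tag{1.4}
$$

In particular the question of the terminal density has a negative answer in dimension one. We do not determine the exact value of $\rho_*$.

The upper bound occupies sections 3 and 4. The pair correlation gives only the sum over $j$ of the laws of the distance to the $j$-th neighbour. Near the terminal density, however, this sum nearly determines each term. We may therefore use exponential sums in which the phase of a point depends on its rank as well as on its position. Their positivity gives a necessary condition for realisability, valid for any $g$. We then apply it at a frequency where $\sin x/x$ is negative, a device familiar from Leech's lower bound for difference bases [5].

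The lower bound occupies sections 5 and 6. We first build a process of period two whose pair density is correct except between certain pairs of unit cells. We then reverse the sign of the error in every second such pair, so that a random translation cancels it. Periodic constructions followed by a random translation are used on the lattice in [4].

## 2. Preliminaries

All point processes are simple. A stationary process $X$ on $\mathbb R$ has density $\rho$ and pair correlation $g$ if its intensity is $\rho$ and its second factorial moment measure is $\rho^2g(y-x)\,dx\,dy$. We write $t_+=\max(t,0)$.

Deleting points independently with a fixed probability lowers $\rho$ and does not change $g$. So the densities at which a given $g$ is realisable form an interval.

We denote by $\mathbb P^0$ and $\mathbb E^0$ the Palm probability and expectation. Under $\mathbb P^0$ we label the points
$$\dots<x_{-1}<x_0=0<x_1<\cdots .$$
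We use three standard facts, see [3], chapter 13. First, the sequence of gaps $(x_{j+1}-x_j)_{j\in\mathbb Z}$ is stationary under $\mathbb P^0$. Second,

$$
\mathbb E^0x_j=\frac{j\,\mathbb P(X\ne\emptyset)}{\rho}\le\frac j\rho ,\qquad j\ge1 .\tag{2.1}
$$

Third, the distribution functions $F_j(t)=\mathbb P^0(x_j\le t)$ satisfy

$$
\sum_{j\ge1}F_j(t)=K(t):=\rho\int_0^t g(r)\,dr ,\qquad t\ge 0.\tag{2.2}
$$

*Remark.* Let us check that (1.3) excludes no $\rho\le1/2$ for the step function. For $L\le1$ the prescribed variance is $\rho L(1-\rho L)$, which gives equality. For $L\ge1$ it is

$$
\rho^2+(1-2\rho)\rho L\ \ge\ \rho^2+(1-2\rho)\theta\ =\ \theta(1-\theta)+(\theta-\rho)^2 .
$$

## 3. A necessary condition

In this section $g$ is arbitrary. Fix an integer $m\ge2$ and assume that $K(t)\ge m-1$ for some $t$. For $1\le j\le m-1$ put

$$
F_j^{\circ}(t)=\min\{1,\ (K(t)-j+1)_+\},\qquad 
\varphi_j^{\circ}(\omega)=\int_0^\infty e^{i\omega t}\,dF_j^{\circ}(t).\tag{3.1}
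$$

Thus the measure $dK$ is cut, from left to right, into pieces of mass one, and $F_j^{\circ}$ is the distribution function of the $j$-th piece. Put also

$$
\Delta_k=\frac{k(k+1)}{2\rho}-\int_0^\infty\bigl(k-K(t)\bigr)_+\,dt ,\qquad 1\le k\le m-1.\tag{3.2}
$$

These quantities depend only on $\rho$ and $g$. The numbers $\Delta_k$ control the distance from the unknown laws $F_j$ to the known laws $F_j^{\circ}$.

**Lemma 3.1** *Suppose that a stationary process has density $\rho$ and pair correlation $g$. For $1\le k\le m-1$ let $G_k=\sum_{j=1}^k(F_j^{\circ}-F_j)$. Then*

$$
G_k\ge0,\qquad \int_0^\infty G_k(t)\,dt\le\Delta_k .\tag{3.3}
$$

*In particular $\Delta_k\ge0$.*

*Proof:* By (3.1) we have $\sum_{j\le k}F_j^{\circ}=\min(k,K)$. The sum $\sum_{j\le k}F_j$ is at most $k$, and by (2.2) it is at most $K$. Hence $G_k\ge0$. Next,

$$
G_k=\sum_{j=1}^k(1-F_j)-(k-K)_+ .
$$

Integrate this identity and use $\int_0^\infty(1-F_j)\,dt=\mathbb E^0x_j\le j/\rho$. $\square$

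**Proposition 3.2** *Suppose that a stationary process has density $\rho$ and pair correlation $g$. Then for every $\omega>0$ and every complex $z$ with $|z|=1$,*

$$
m+2\operatorname{Re}\sum_{j=1}^{m-1}(m-j)\,z^j\varphi_j^{\circ}(\omega)
+2\omega\sum_{k=1}^{m-1}\bigl|(m-k)-(m-k-1)z\bigr|\,\Delta_k\ \ge\ 0 .\tag{3.4}
$$

*Proof:* Let $\varphi_j=\mathbb E^0e^{i\omega x_j}$ and $c_j=(m-j)z^j$. Since the gaps are stationary, $x_{l+j}-x_l$ has the same law as $x_j$. Therefore

$$
0\le\mathbb E^0\Bigl|\sum_{l=0}^{m-1}z^le^{i\omega x_l}\Bigr|^2=m+2\operatorname{Re}\sum_{j=1}^{m-1}c_j\varphi_j .\tag{3.5}
$$

A distribution function $F$ on $[0,\infty)$ with finite mean satisfies
$$\int e^{i\omega t}\,dF(t)=1+i\omega\int_0^\infty e^{i\omega t}\bigl(1-F(t)\bigr)\,dt .$$
Put $\widehat G_k=\int_0^\infty e^{i\omega t}G_k(t)\,dt$ and $\widehat G_0=0$. Applying the last formula to $F_j$ and to $F_j^{\circ}$ gives

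$$
\varphi_j-\varphi_j^{\circ}=i\omega\,\bigl(\widehat G_j-\widehat G_{j-1}\bigr).
$$

Since $c_m=0$, summation by parts yields

$$
\sum_{j=1}^{m-1}c_j\,(\varphi_j-\varphi_j^{\circ})=i\omega\sum_{k=1}^{m-1}(c_k-c_{k+1})\,\widehat G_k .\tag{3.6}
$$

By Lemma 3.1 we have $|\widehat G_k|\le\Delta_k$. Also $|c_k-c_{k+1}|=|(m-k)-(m-k-1)z|$. Inserting (3.6) in (3.5) gives (3.4). $\square$

## 4. The step function near the terminal density

We now apply Proposition 3.2 to eleven consecutive points. Only the values of $g$ on a bounded interval enter.

**Proposition 4.1** *Let $\rho\ge0.498$. No stationary point process on $\mathbb R$ of density $\rho$ has a pair correlation which agrees with (1.1) for $|r|\le22$.*

*Proof:* Suppose that there is one. Put
$$a=1/\rho,\qquad \delta=a/2-1,\qquad m=11 .$$
We have $K(t)=\rho(t-1)_+$ for $t\le22$. This function reaches the value $10$ at $t=1+10a<22$. Hence, for $j\le10$, the law $F_j^{\circ}$ is uniform on the interval $[1+(j-1)a,\ 1+ja]$, whose centre is $ja-\delta$. For $k\le10$, formula (3.2) gives

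$$
\Delta_k=\frac{k(k+1)a}{2}-\Bigl(k+\frac{k^2a}{2}\Bigr)=k\delta .\tag{4.1}
$$

By Lemma 3.1 we must have $\delta\ge0$, that is, $\rho\le1/2$.

Choose

$$
\omega=\frac{8\pi}{3a},\qquad z=e^{-i\omega a},\qquad\text{and put}\quad \eta=\omega\delta=\frac{4\pi}{3}\,(1-2\rho).
$$

For $1\le j\le 10$ we then have

$$
z^j\varphi_j^{\circ}(\omega)=e^{-i\eta}\,\frac{\sin(4\pi/3)}{4\pi/3}=-\frac{3\sqrt3}{8\pi}\,e^{-i\eta}.\tag{4.2}
$$

Moreover $|1-z|=\sqrt3$, so that
$$|(11-k)-(10-k)z|\le1+\sqrt3\,(10-k).$$
The sums needed in (3.4) are

$$
\sum_{j=1}^{10}(11-j)=\sum_{k=1}^{10}k=55,\qquad \sum_{k=1}^{10}k(10-k)=165 .
$$

Thus (3.4), (4.1) and (4.2) imply

$$
11-\frac{165\sqrt3}{4\pi}\,\cos\eta+2\bigl(55+165\sqrt3\bigr)\,\eta\ \ge\ 0 .\tag{4.3}
$$

For $0.498\le\rho\le1/2$ we have $0\le\eta<0.0168$, and so $\cos\eta>0.9998$. Also
$$\frac{165\sqrt3}{4\pi}>22.74,\qquad 2(55+165\sqrt3)<682 .$$
The left side of (4.3) is therefore less than $11-22.73+11.46<0$. This is a contradiction. $\square$

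**Corollary 4.2** *We have $\rho_*\le0.498$. For $0.498\le\rho\le1/2$ the step function satisfies (1.2) and (1.3) but is not realisable.*

*Remark.* At $\rho=1/2$ the obstruction takes a simple form. All the $\Delta_k$ vanish, so $x_j$ must be exactly uniform on $[2j-1,2j+1]$. The displacements $x_l-2l$ would then have all their pairwise differences uniform on $[-1,1]$. Already for six displacements this contradicts (3.5), because $6-30\cdot3\sqrt3/(8\pi)<0$.

## 5. A process of period two

We turn to the lower bound. In this section $0<\rho\le1/2$, and

$$
q=1-\rho,\qquad \lambda=\rho/q\le1 .
$$

We place at most one point in each cell $(k,k+1)$, $k\in\mathbb Z$. The state of the cell is $Z_k\in\{\emptyset\}\cup(0,1)$, where $Z_k=w\in(0,1)$ means that there is a point at $k+w$. Let $\mu$ be the law with mass $q$ at $\emptyset$ and density $\rho$ on $(0,1)$.

For $k<l$ let $f_{kl}(w,w')$ be the density of $(Z_k,Z_l)$ on $(0,1)^2$. The process has constant intensity $\rho$ and the pair correlation (1.1) exactly when every $Z_k$ has law $\mu$ and

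$$
f_{k,k+1}(w,w')=\rho^2\,\mathbf 1[w<w'],\qquad f_{kl}(w,w')=\rho^2\quad(l\ge k+2).\tag{5.1}
$$

Let the even cells be independent with law $\mu$. Given all of them, let the odd cells be independent. An odd cell whose left and right neighbours have states $u$ and $v$ is occupied with density

$$
p(w\mid u,v)=\begin{cases}
\lambda, & u=v=\emptyset,\\
\lambda\,\mathbf 1[u<w], & u\ne\emptyset,\ v=\emptyset,\\
\lambda\,\mathbf 1[w<v], & u=\emptyset,\ v\ne\emptyset,\\
0, & u\ne\emptyset,\ v\ne\emptyset,
\end{cases}\tag{5.2}
$$

and is empty with the remaining probability. For a pair $(w,w')$ we shall use the symmetric coordinates
$$x=w,\qquad y=1-w' .$$

**Lemma 5.1** *Every $Z_k$ has law $\mu$, and (5.1) holds except when $k$ is odd and $l=k+2$. In that case*

$$
f_{k,k+2}=\rho^2(1+C),\qquad C=\frac{\rho^2}{q}\,xy+\rho\,(x+y-1)_+ .\tag{5.3}
$$

*Proof:* Integrating (5.2) over one of the two neighbours gives

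$$
\int p(w\mid u,s)\,\mu(du)=\begin{cases}\rho\,\mathbf 1[w<s],& s\ne\emptyset,\\ \lambda\,(q+\rho w),& s=\emptyset,\end{cases}\tag{5.4}
$$

$$
\int p(w'\mid s,v)\,\mu(dv)=\begin{cases}\rho\,\mathbf 1[s<w'],& s\ne\emptyset,\\ \lambda\,\bigl(q+\rho(1-w')\bigr),& s=\emptyset.\end{cases}\tag{5.5}
$$

The integral of (5.4) against $\mu(ds)$ is $\rho^2(1-w)+\rho(q+\rho w)=\rho$. So the odd cells have law $\mu$. The first lines of (5.4) and (5.5) give (5.1) for adjacent cells.

Two cells at distance at least two are independent, unless they are odd cells with a common neighbour. In that case we multiply (5.4) by (5.5) and integrate over the state $s$ of the common neighbour. This gives

$$
f_{k,k+2}=\rho^3(1-x-y)_++\frac{\rho^2}{q}\,(q+\rho x)(q+\rho y).\tag{5.6}
$$

The second term is the contribution of $s=\emptyset$. Expanding it, and using $(1-x-y)_++(x+y-1)=(x+y-1)_+$, we obtain (5.3). $\square$

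## 6. Cancellation of the error

For half of the exceptional pairs we now replace $1+C$ by $1-C$. We do this by removing from the second term of (5.6) the fraction

$$
\kappa(w,w')=\frac{2qC}{(q+\rho x)(q+\rho y)}
=\frac{2\rho^2xy+2\rho q\,(x+y-1)_+}{(q+\rho x)(q+\rho y)} .\tag{6.1}
$$

From now on $\rho=2/5$, so that $q=3/5$ and $\lambda=2/3$.

**Lemma 6.1** *We have $0\le\kappa\le1$ and $\iint_{(0,1)^2}\kappa\,dw\,dw'<1/4$.*

*Proof:* Since $(x+y-1)_+\le xy$, the numerator of (6.1) is at most $2\rho xy$. The denominator is at least $xy$. Hence $0\le\kappa\le2\rho<1$.

By convexity,

$$
\frac1{q+\rho t}\le\frac{1-\rho t}{q},\qquad 0\le t\le1 .\tag{6.2}
$$

So the first term of the numerator contributes to the integral at most

$$
2\rho^2\Bigl(\frac{1/2-\rho/3}{q}\Bigr)^2=\frac{242}{2025}.
$$

For the second term put $t=x+y-1$. Under Lebesgue measure on the square, $t$ has density $1-t$ on $(0,1)$. Moreover

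$$
(q+\rho x)(q+\rho y)=\bigl(1-\rho(1-x)\bigr)\bigl(1-\rho(1-y)\bigr)\ge q+\rho t .
$$

By (6.2) this term contributes at most

$$
2\rho\int_0^1t(1-t)(1-\rho t)\,dt=\frac{216}{2025}.
$$

The total is $458/2025<1/4$. $\square$

**Proposition 6.2** *For every density in $(0,2/5]$ there is a stationary point process on $\mathbb R$ with that density and with the pair correlation (1.1).*

*Proof:* By independent deletion it suffices to treat $\rho=2/5$. Keep the even cells as in section 5, and group the odd cells into the pairs $(4n+1,4n+3)$, $n\in\mathbb Z$. Given the even cells, different pairs will be independent.

If $Z_{4n+2}\ne\emptyset$, we leave the conditional law of the pair unchanged. Suppose that $Z_{4n+2}=\emptyset$, and write

$$
p(w)=p(w\mid Z_{4n},\emptyset),\qquad p'(w')=p(w'\mid\emptyset,Z_{4n+4}),
$$

$$
P=\int_0^1p,\qquad P'=\int_0^1p',\qquad J=\iint\kappa(w,w')\,p(w)\,p'(w')\,dw\,dw' .
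$$

We give $(Z_{4n+1},Z_{4n+3})$ the following conditional law:

$$
\begin{aligned}
(w,w')&:\quad p(w)\,p'(w')\,\bigl(1-\kappa(w,w')\bigr),\\
(w,\emptyset)&:\quad p(w)\Bigl(1-P'+\int_0^1\kappa(w,w')\,p'(w')\,dw'\Bigr),\\
(\emptyset,w')&:\quad p'(w')\Bigl(1-P+\int_0^1\kappa(w,w')\,p(w)\,dw\Bigr),\\
(\emptyset,\emptyset)&:\quad (1-P)(1-P')-J .
\end{aligned}\tag{6.3}
$$

The first three lines are densities, and they are nonnegative by Lemma 6.1. Since $p,p'\le\lambda$, the same lemma bounds the last line from below by

$$
(1-\lambda)^2-\frac{\lambda^2}{4}=0 .
$$

The total mass is one. The two marginals have densities $p$ and $p'$ on $(0,1)$.

Thus each odd cell has, given the even cells, the same law as in section 5. Odd cells in different pairs are still conditionally independent. It follows that each $Z_k$ still has law $\mu$, and that no $f_{kl}$ has changed except $f_{4n+1,4n+3}$. By (5.6) and (6.1), this one has decreased by

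$$
\kappa\cdot\frac{\rho^2}{q}\,(q+\rho x)(q+\rho y)=2\rho^2C .
$$

Hence the only departures from (5.1) are now

$$
f_{4n+1,\,4n+3}=\rho^2(1-C),\qquad f_{4n+3,\,4n+5}=\rho^2(1+C).\tag{6.4}
$$

The law of this process has period four. Take the equal mixture of this law and its translate by $2$. The mixture has period two, and by (6.4) it satisfies (5.1) for all $k<l$. It therefore has constant intensity $\rho$ and pair density $\rho^2g(t'-t)$ at $(t,t')\in\mathbb R^2$.

Finally, translate by an independent variable which is uniform on $[0,2)$. This makes the process stationary and changes neither the intensity nor the pair density. $\square$

Propositions 4.1 and 6.2 together give (1.4).

*Remark.* Neither constant has been optimised. The density $0.49$ reached numerically in [8] lies between our two bounds, and whether the step function is exactly realisable there remains open.

## References

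[1] Costin, O., and Lebowitz, J.L.: On the construction of particle distributions with specified single and pair densities. J. Phys. Chem. B **108**, 19614–19618 (2004)

[2] Crawford, J., Torquato, S., and Stillinger, F.H.: Aspects of correlation function realizability. J. Chem. Phys. **119**, 7065–7074 (2003)

[3] Daley, D.J., and Vere-Jones, D.: *An Introduction to the Theory of Point Processes*, vol. II, second edition. New York: Springer, 2008

[4] Kuna, T., Lebowitz, J.L., and Speer, E.R.: Realizability of point processes. J. Stat. Phys. **129**, 417–439 (2007)

[5] Leech, J.: On the representation of $1,2,\dots,n$ by differences. J. London Math. Soc. **31**, 160–169 (1956)

[6] Stillinger, F.H., Torquato, S., Eroles, J.M., and Truskett, T.M.: Iso-$g^{(2)}$ processes in equilibrium statistical mechanics. J. Phys. Chem. B **105**, 6592–6597 (2001)

[7] Torquato, S., and Stillinger, F.H.: New conjectural lower bounds on the optimal density of sphere packings. Experiment. Math. **15**, 307–331 (2006)

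[8] Wang, H., Stillinger, F.H., and Torquato, S.: Realizability of iso-$g_2$ processes via effective pair interactions. J. Chem. Phys. **157**, 224106 (2022)

[9] Yamada, M.: Geometrical study of the pair distribution function in the many-body problem. Prog. Theor. Phys. **25**, 579–594 (1961)
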